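\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Irrationality of spaces of rational curves]{Stable irrationality of spaces of rational curves on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\ra}{\rightarrow}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\begin{abstract}
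We show that the spaces of rational curves on a very general hypersurface of degree $4\le d\le n-2$ in $\bP^n$ are never stably rational, and that each stable birational type occurs in only finitely many degrees.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the rationality problem for spaces of rational curves on Fano hypersurfaces. Let $X\subset \bP^n$ be a general complex hypersurface of degree $d\le n-2$, and let $M_e(X)$ be the coarse moduli space of stable maps to $X$ of genus zero and degree $e\ge 1$. The following is known:
\begin{itemize}
\item $M_e(X)$ is irreducible, of dimension $e(n+1-d)+n-4$ \cite{HRS,RY};
\item it is rational for $d\le 2$ \cite{KP};
\item it is rationally connected for $d^2+d+2\le n$ \cite{HS};
\item its canonical class is big in many cases with $d^2\ge n$ \cite{Starr}.
\end{itemize}
This leaves open whether $M_e(X)$ is rational when $d\ge 3$ is small compared with $n$, and whether its stable birational type eventually becomes independent of $e$. For $X$ itself there has been decisive progress: building on Schreieder's work \cite{Sch}, Hotchkiss \cite{Hot} and B\"ohning, von Bothmer, Pirutka, and Zhang \cite{BBPZ} proved that very general hypersurfaces of degree $d\ge 4$ are stably irrational in all dimensions. This has no formal consequence for $M_e(X)$. The universal curve dominates $X$, but for large $n$ so does a projective space.

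We answer both questions for $4\le d\le n-2$ and $X$ very general. For every $e\ge 1$,
\begin{itemize}
\item smooth projective models of $M_e(X)$ are not universally $\CH_0$-trivial, so $M_e(X)$ is neither stably nor retract rational;
\item $M_e(X)$ is not stably birational to any variety of dimension less than $e$.
\end{itemize}
In particular, a given stable birational type occurs for only finitely many $e$. When $n<2d$, holomorphic forms account for this (see Theorem~\ref{theo:forms}). The main case is $n\ge 2d$, which includes all the rationally connected examples. There we may replace the bound $e$ by $e\lfloor n/3\rfloor$, which is more than a sixth of $\dim M_e(X)$ (see Theorem~\ref{theo:main}). We do not treat cubics.

The idea is to intersect curves with a fixed hyperplane section $W\subset X$. We degenerate $W$ to an affine quadric bundle whose zero-cycles pair with a symbol, and we choose $X$ so that $e$ independent points of $W$ are joined to a common vertex by free lines. The resulting curve gives a sum of $e$ symbols, which cannot be defined using few parameters.

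We rely on the specialization method of Voisin \cite{V15}, Colliot-Th\'el\`ene--Pirutka \cite{CTP}, and Schreieder \cite{Sch}. Our quadric bundles are of the kind used in \cite{CTO,Sch,Hot,BBPZ}. The way they are realized as limits of quartics, through products of two binomial quadrics and a weighted rescaling, is taken from \cite{BBPZ}. We replace the Segre varieties used there by toric varieties whose dimension is linear in $n$, rather than logarithmic. Counting parameters in a sum of points goes back to Mumford \cite{Mum}; see \cite{V25,HB} for torsion versions concerning zero-cycles and symmetric powers.

The paper is organized as follows. Section~\ref{sect:forms} deals with the range $n<2d$. In Section~\ref{sect:symbols} we study zero-cycles on the quadric bundles, and Section~\ref{sect:quartics} gives equations for the degenerations. The curves are constructed in Section~\ref{sect:curves}, where we prove the main theorem.

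\

\noindent
{\bf Notation:}
``Very general'' means that the coefficients of $X$ are algebraically independent over $\bQ$. Let $M^{\circ}\subset M_e(X)$ be the open set of stable maps $f:C\ra X$ with no nontrivial automorphisms and with $H^1(C,f^*T_X)=0$. It is smooth and carries a universal curve. It contains every stable map whose noncontracted components map isomorphically onto distinct free lines. We fix a smooth projective variety $\tM$ containing $M^{\circ}$ as a dense open subset, and write $\Gamma$ for the closure of the universal one-cycle in $\tM\times X$.

\section{Holomorphic forms in high degree}
\label{sect:forms}

The {\em rank} of an alternating form $\theta$ is the codimension of the subspace $\{v:\iota_v\theta=0\}$. It is lower semicontinuous and does not increase under pullback. The forms below are those considered by de Jong and Starr \cite{dJS}.

\begin{theo} \label{theo:forms}
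Let $X\subset \bP^n$ be a general hypersurface of degree $d\ge 4$, with $d+2\le n<2d$. Then $\tM$ carries a holomorphic $(n-3)$-form whose rank at a general point is at least $e$. Thus $\tM$ is not universally $\CH_0$-trivial, and is not stably birational to a variety of dimension less than $e$.
\end{theo}

\begin{proof}
Let $F$ be the variety of lines on $X$, which is smooth, and let
$$p:\cL\ra F, \quad q:\cL\ra X$$
be the universal line. The fiber of $q$ over a general point $x$ is a smooth complete intersection of type $(2,\ldots,d)$ in $\bP(T_xX)$, of dimension $n-d-1\ge 1$. It is therefore connected and spans $\bP(T_xX)$.

By Griffiths' description of the Hodge structure, $H^{n-2,1}(X)$ is the part of degree $2d-n-1\ge 0$ in the Jacobian ring. Choose $a\neq 0$ in this space, and put
$$\omega=p_*q^*a\in H^0(F,\Omega^{n-3}_F).$$
We recall why $\omega\neq 0$ (cf.~\cite{Shi}). Let $h$ be the hyperplane class, so that $H^*(\cL)$ is free over $H^*(F)$ with basis $1,h$. If $\omega=0$ then $q^*a=p^*a_0$ for some $a_0$. Since $ha=0$, we get $h\cdot p^*a_0=0$ and so $q^*a=0$. But $q^*$ is injective, because $q$ is surjective. This settles the case $e=1$.

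Put $\sigma=p^*\omega$. At a general point $(x,\ell)\in \cL$, there exists a vector $u\in \ker(dq)$ with $\iota_u\sigma\neq 0$. Otherwise, since the general fiber of $q$ is proper and connected, we would have $\sigma=q^*\theta$ over a dense open subset of $X$. The form $\theta$ would be annihilated by the directions of the lines through $x$. These span $T_xX$, so $\theta=0$, a contradiction. The form $\iota_u\sigma$ has positive degree, and the subspaces $dq^{-1}(T_x\ell_0)$, for general lines $\ell_0\ni x$, span the tangent space of $\cL$. Hence, for general $\ell_0\ni x$, there are
\begin{equation} \label{eqn:uw}
u,w\in dq^{-1}(T_x\ell_0) \quad \text{with} \quad \iota_w\iota_u\sigma\neq 0.
\end{equation}

Now let $e\ge 2$ and $\omega_e=\Gamma^*a\in H^0(\tM,\Omega^{n-3}_{\tM})$. Consider the combs consisting of a general line $\ell_0$, general points $x_1,\ldots,x_{e-1}\in \ell_0$, and general lines $\ell_i\ni x_i$. Let $B$ be a smooth projective model of their parameter space, with morphisms
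$$\beta:B\ra \tM, \quad \beta_0:B\ra F, \quad \beta_i:B\ra \cL \quad (1\le i<e)$$
recording the comb, the line $\ell_0$, and the pairs $(x_i,\ell_i)$. The $\beta_i$ are dominant. Over a dense open subset of $B$, the pullback of $\Gamma$ is the sum of the $e$ families of lines. A holomorphic form whose cohomology class vanishes on a dense Zariski open subset is zero, so
$$\beta^*\omega_e=\beta_0^*\omega+\beta_1^*\sigma+\cdots+\beta_{e-1}^*\sigma.$$
At a general point of $B$, (\ref{eqn:uw}) provides tangent vectors $u_i,w_i$ that move only $(x_i,\ell_i)$ and satisfy $\iota_{w_i}\iota_{u_i}\beta^*\omega_e\neq 0$. Contraction with two of these vectors having different indices gives zero. Therefore no nontrivial linear combination of the $u_i$ and $w_i$ annihilates $\beta^*\omega_e$, and $\omega_e$ has generic rank at least $2e-2\ge e$.

A universally $\CH_0$-trivial variety has no nonzero holomorphic forms of positive degree. If $\tM$ is stably birational to a smooth projective $Y$, then its holomorphic forms come from $Y$ and have rank at most $\dim Y$.
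\end{proof}

\section{Zero-cycles on affine quadric bundles}
\label{sect:symbols}

\subsection{Symbols}
Let $L$ be a field containing $\overline{\bQ}$, and write $k_s(L)=K^M_s(L)/2$ for Milnor $K$-theory modulo two. Since $-1$ is a square, the symbol $\{a_1,\ldots,a_s\}\in k_s(L)$ is multilinear and alternating. We use two standard facts:
\begin{itemize}
\item If the Pfister form $\langle 1,a_1\rangle\otimes\cdots\otimes\langle 1,a_s\rangle$ is isotropic, then $\{a_1,\ldots,a_s\}=0$ \cite{EL}.
\item If $L$ is the function field of a curve over a field $\kappa$, then the sum of the norms of the residues of any class in $k_{s+1}(L)$, over all places of $L/\kappa$, is zero in $k_s(\kappa)$ \cite[\S 7.4]{GS}.
\end{itemize}

\subsection{The quadric bundles} \label{subsect:data}
We work over the algebraically closed field
$$k=\bigcup_{j\ge 1}\overline{\bQ}((\epsilon^{1/j})).$$
Let $s\ge 2$ and $T=\Spec k[t_1^{\pm 1},\ldots,t_s^{\pm 1}]$. Fix Laurent monomials $c_0,\ldots,c_r$ and $m$ in the $t_i$, a Laurent polynomial $G$ with rational coefficients, and an index $1\le j_0\le r$, subject to the following conditions:
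\begin{enumerate}
\item[(a)] the exponent vectors of $c_0,\ldots,c_r$ are distinct modulo $2$;
\item[(b)] $m/c_{j_0}$ is the square of a monomial;
\item[(c)] the Newton polytope of $G^2$ has dimension $s$ and contains the exponent vector of $m/c_0$ in its interior.
\end{enumerate}
Define $U\subset T\times \bA^r$ by
\begin{equation} \label{eqn:U}
c_1z_1^2+\cdots+c_rz_r^2+c_0G^2-\epsilon^{-2}m=0.
\end{equation}
For a point $P=(t,z)\in U(L)$, put
$$\alpha(P)=\{t_1,\ldots,t_s\}\in k_s(L).$$

\begin{prop} \label{prop:boundary}
Let $L\supset k$ be complete for a discrete valuation $v$ trivial on $k$, with valuation ring $\cO$. If $P\in U(L)$ does not lie in $U(\cO)$, then $\alpha(P)=0$.
\end{prop}

\begin{proof}
We evaluate all functions at $P$. By (a), $\langle c_0,\ldots,c_r\rangle$ is a subform of the Pfister form attached to $\alpha(P)$. Suppose that one of the terms $c_jz_j^2$ or $c_0G^2$ has valuation smaller than $v(m)$. Subtracting $\epsilon^{-2}m$ multiplies that term by a nonzero square, by Hensel's lemma. Then (\ref{eqn:U}) shows that $\langle c_0,\ldots,c_r\rangle$ is isotropic, and we are done.

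This applies if all the $t_i$ are units, since some $z_j$ must then have a pole. Assume that $(v(t_1),\ldots,v(t_s))\neq 0$, and let $\gamma$ be the least valuation of a monomial of $G$. By (c), we have
$$v(m)>v(c_0)+2\gamma,$$
so it remains to treat the case $v(G)>\gamma$.

Choose a basis $t'_1,\ldots,t'_s$ of the group of Laurent monomials such that $t'_2,\ldots,t'_s$ generate the subgroup of those with valuation zero. Then $\alpha(P)=\{t'_1,\ldots,t'_s\}$. The cancellation among the terms of $G$ of valuation $\gamma$ is a nontrivial algebraic relation among the residues of $t'_2,\ldots,t'_s$. These residues thus generate a field of transcendence degree at most $s-2$ over $k$. By the Tsen--Lang theorem, their Pfister form, of dimension $2^{s-1}$, is isotropic. Hensel's lemma gives $\{t'_2,\ldots,t'_s\}=0$ in $k_{s-1}(L)$.
\end{proof}

We obtain a version of Merkurjev's pairing \cite{Mer} for the affine variety $U$.

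\begin{prop} \label{prop:pairing}
For each field extension $\kappa/k$, the rule $P\mapsto N_{\kappa(P)/\kappa}\,\alpha(P)$ on closed points defines a homomorphism
$$\rho:\CH_0(U_{\kappa})\ra k_s(\kappa),$$
compatible with extension of scalars.
\end{prop}

\begin{proof}
Let $C\subset U_{\kappa}$ be a closed integral curve with generic point $\eta$, and let $g\in \kappa(C)^{\times}$. Apply reciprocity to $\{g\}\cdot\alpha(\eta)$. At a place $v$ centered on $C$, the $t_i$ are units, and the residue is $v(g)$ times the symbol of their values. These places contribute $\rho(\operatorname{div}(g))$. The remaining places contribute zero, by Proposition~\ref{prop:boundary}. The last assertion is the compatibility of norms with base change.
\end{proof}

\subsection{Sums of independent points} \label{subsect:points}
Fix $e\ge 1$ and indeterminates $\tau_{ij}$, for $1\le i\le e$ and $1\le j\le s$. From now on,
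$$E=\overline{\bQ}(\tau_{ij}), \quad \kappa=\bigcup_{j\ge 1}E((\epsilon^{1/j}))\supset k.$$
Define $\overline{P}_i\in U(\kappa)$ by $t=(\tau_{i1},\ldots,\tau_{is})$, by $z_j=0$ for $j\neq j_0$, and by
$$z_{j_0}=\epsilon^{-1}\sqrt{m/c_{j_0}}\,\sqrt{1-\epsilon^2c_0G^2/m}.$$
This is a nonzero element of $E((\epsilon))$, by (b).

\begin{prop} \label{prop:sum}
Let $k\subset \kappa_1\subset \kappa$ be an intermediate field. If the class of $\overline{P}_1+\cdots+\overline{P}_e$ lies in the image of $\CH_0(U_{\kappa_1})\ra \CH_0(U_{\kappa})$, then
$$\trdeg(\kappa_1/k)\ge es.$$
\end{prop}

\begin{proof}
Compose the $\epsilon$-adic valuation on $\kappa$ with the lexicographic monomial valuation on $E$. The result is a valuation with values in $\bQ\times \bZ^{es}$. Let
$$\nu:\kappa^{\times}\ra \bZ^{es}$$
be its second component, which is trivial on $k^{\times}$. Elements with linearly independent images under $\nu$ are algebraically independent over $k$. Hence the image $\Lambda$ of $\nu(\kappa_1^{\times})$ in $\bF_2^{es}$ has dimension at most $\trdeg(\kappa_1/k)$.

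For $a\neq 0,1$, either $\nu(a)$ and $\nu(1-a)$ are equal or one of them is zero. Thus $\nu$ induces a homomorphism
$$k_s(\kappa)\ra \textstyle\bigwedge^s\bF_2^{es}, \quad
\{a_1,\ldots,a_s\}\mapsto \nu(a_1)\wedge\cdots\wedge\nu(a_s).$$
Writing $b_{ij}$ for the standard basis, it takes $\rho(\overline{P}_1+\cdots+\overline{P}_e)$ to
$$\sum_{i=1}^e b_{i1}\wedge\cdots\wedge b_{is}.$$
By Proposition~\ref{prop:pairing} and our hypothesis, this element lies in $\bigwedge^s\Lambda$. Its contractions with $s-1$ linear forms therefore lie in $\Lambda$. Since $s\ge 2$, every $b_{ij}$ is such a contraction, so $\Lambda=\bF_2^{es}$.
\end{proof}

\section{Degenerations of quartics}
\label{sect:quartics}

Let $\pi$ be a new indeterminate and put
$$R=k[[\pi]][t_1^{\pm 1},\ldots,t_s^{\pm 1},z_1,\ldots,z_r].$$

\begin{prop} \label{prop:quartic}
Let $n\ge 8$, $s=\max(3,\lfloor n/3\rfloor)$, and $r=n-1-s$. There exist data as in Section~\ref{subsect:data} with $j_0<r$, an open immersion
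$$T\times \bA^r\hookrightarrow \bA^{n-1}$$
over $k((\pi))$ whose components lie in $R$, and polynomials $\phi,\xi_1,\ldots,\xi_r$ on $\bA^{n-1}$ with coefficients in $k((\pi))$, such that
\begin{enumerate}
\item $\deg \phi\le 4$, $\deg \xi_j\le 2$ for all $j$, and $\deg \xi_r=1$;
\item the pullback of $\phi$ lies in $R$, and reduces modulo $\pi$ to the left side of (\ref{eqn:U});
\item the pullback of $\xi_j$ lies in $R$, and reduces modulo $\pi$ to $z_j$ times a Laurent monomial in $t$.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{Products of two quadrics}
We follow the method of \cite[\S 4]{BBPZ}. For some $\mu<r$, write the coordinates on $\bA^{n-1}$ as
$$x_1,\ldots,x_s, \quad y_1,\ldots,y_{\mu}, \quad z_{\mu+1},\ldots,z_r.$$
Given Laurent monomials $p_1,\ldots,p_{\mu}$, the substitution
\begin{equation} \label{eqn:subst}
x_i=t_i, \quad y_j=p_j(t)+\pi^{\mu+1-j}z_j
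\end{equation}
identifies $T\times\bA^r$ with $\{x_1\cdots x_s\neq 0\}$ over $k((\pi))$. For $g\in k[x,y]$, let $\bar{g}$ be the Laurent polynomial obtained by putting $x_i=t_i$ and $y_j=p_j(t)$.

Suppose that for each $j\le \mu$ we have two polynomials of degree at most two,
$$q_j=a_jy_j-b_j, \quad q'_j=a'_jy_j-b'_j, \quad \bar{q}_j=\bar{q}'_j=0,$$
where $a_j,a'_j,b_j,b'_j$ are monomials in $x,y_1,\ldots,y_{j-1}$. The earlier variables are perturbed in (\ref{eqn:subst}) by higher powers of $\pi$ than $y_j$ is. Consequently,
$$\xi_j=\pi^{-(\mu+1-j)}q_j, \quad \xi'_j=\pi^{-(\mu+1-j)}q'_j$$
pull back to elements of $R$ with reductions $\bar{a}_jz_j$ and $\bar{a}'_jz_j$. We set $c_j=\bar{a}_j\bar{a}'_j$.

For $j>\mu$, choose a monomial $g_j\in k[x,y]$ of degree at most two, and set $c_j=\bar{g}_j$ and $\xi_j=z_j$. Finally, suppose that
$$c_0G^2-\epsilon^{-2}m=\bar{g} \quad \text{for some } g\in k[x,y], \quad \deg g\le 4.$$
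Then
$$\phi=\sum_{j\le \mu}\xi_j\xi'_j+\sum_{j>\mu}g_jz_j^2+g$$
and the $\xi_j$ have properties (1)--(3). It remains to make these choices so that (a)--(c) hold, with $j_0\le \mu$.

\subsection{Explicit equations}
We name the variables $y_1,y_2,\ldots$ successively $h_2,w_2,h_3,w_3,\ldots$, and use the following table:
$$
\begin{array}{l|c|c|c|c}
y_j & p_j & q_j & q'_j & c_j\\
\hline
h_2 & t_1t_2 & h_2-x_1x_2 & h_2-x_1x_2 & 1\\
w_i,\ i\ge 2 & t_i^{-1} & x_iw_i-1 & h_iw_i-x_{i-1} & t_{i-1}t_i^2\\
h_i,\ i\ge 3 & t_{i-1}t_i & w_{i-1}h_i-x_i & x_{i-2}h_i-h_{i-1}x_i & t_{i-2}t_{i-1}^{-1}
\end{array}
$$

\

\noindent
{$\mathbf{n\ge 12}$}:
Here $s=\lfloor n/3\rfloor\ge 4$. We stop at $w_s$, so that $\mu=2s-2$. Modulo squares, $c_1,\ldots,c_{\mu}$ are the monomials
$$1, \quad t_1,\ldots,t_{s-1}, \quad t_1t_2,\ldots,t_{s-2}t_{s-1}.$$
We have $r-\mu=n+1-3s\in\{1,2,3\}$. For the $g_j$ we take the first $r-\mu$ of $x_s,h_s,h_2x_3$, which give
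$$t_s, \quad t_{s-1}t_s, \quad t_1t_2t_3.$$
Put
$$c_0=t_1t_3, \quad G=t_1+\sum_{i=2}^s(t_i+t_i^{-1}), \quad m=t_1^2t_3.$$
Then (a) holds, and (b) holds with $j_0$ the index of $w_4$. The Newton polytope of $G^2$ is the pyramid with apex $(2,0,\ldots,0)$ over a cross-polytope centered at the origin. It contains $(1,0,\ldots,0)$ in its interior, which is (c). We may take
$$g=x_1x_3\Big(x_1+\sum_{i=2}^s(x_i+w_i)\Big)^2-\epsilon^{-2}x_1^2x_3.$$

\

\noindent
{$\mathbf{8\le n\le 11}$}:
Here $s=3$. We stop at $h_3$, so that $\mu=3$ and $c_1,c_2,c_3$ are $1,t_1,t_1t_2$ modulo squares. For the $g_j$ we take the first $r-\mu=n-7$ of $x_3,h_3,x_1x_3,x_1h_3$, which give
$$t_3, \quad t_2t_3, \quad t_1t_3, \quad t_1t_2t_3.$$
Put
$$c_0=t_2, \quad G=(1+t_2)(1+t_1^2+t_3^2), \quad m=t_1t_2^2t_3^2.$$
Then (a) holds, and (b) holds with $j_0$ the index of $w_2$. The Newton polytope of $G^2$ is
$$\{(i_1,i_2,i_3):\ i_1,i_3\ge 0,\ i_1+i_3\le 4,\ 0\le i_2\le 2\}.$$
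It contains $(1,1,2)$ in its interior, which is (c). Every monomial of $c_0G^2-\epsilon^{-2}m$ has nonnegative exponents with $i_1+i_3\le 4$ and $i_2\le 4$. It is therefore obtained from a product of four factors chosen among
$$1,\ x_2,\ x_1,\ h_2,\ x_3,\ h_3.$$
This gives $g$ and completes the proof of Proposition~\ref{prop:quartic}. \qed

\section{Irrationality in low degree}
\label{sect:curves}

\subsection{Free lines through a point}
Let $[u:x_0:\mathbf{x}]$ be coordinates on $\bP^n$, where $\mathbf{x}$ has $n-1$ entries. Put
$$H=\{u=0\}, \quad o=[1:0:\mathbf{0}],$$
and identify $\bA^{n-1}$ with $H\cap\{x_0\neq 0\}$.

\begin{prop} \label{prop:lines}
Let $A_1,\ldots,A_d$ be polynomials on $\bA^{n-1}$ with $\deg A_j\le j$, and let $X_0\subset \bP^n$ be defined by
$$\Phi_0=\sum_{j=1}^d u^{d-j}x_0^jA_j(\mathbf{x}/x_0).$$
Let $P\in \bA^{n-1}$ be a common zero of the $A_j$ at which their differentials are independent. Then the line $\ell$ joining $o$ to $P$ lies in the smooth locus of $X_0$ and is free.
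\end{prop}

\begin{proof}
The line is $\{[u:x_0:x_0P]\}$, so it lies on $X_0$. Its normal bundle in $\bP^n$ is $V\otimes\cO_{\ell}(1)$, with $V=T_P\bA^{n-1}$. After twisting by $\cO_{\ell}(-1)$, the differential of $\Phi_0$ becomes
$$V\otimes \cO_{\ell}\ra \cO_{\ell}(d-1), \quad
v\mapsto \sum_{j=1}^d dA_j(v)\,u^{d-j}x_0^{j-1}.$$
This is surjective on global sections. Hence it is surjective as a map of sheaves, so $X_0$ is smooth along $\ell$, and its kernel $N_{\ell/X_0}(-1)$ has vanishing $H^1$.
\end{proof}

\subsection{Deforming the union of lines}
Assume that $d\ge 4$ and $n\ge 2d$, and fix the data of Proposition~\ref{prop:quartic}. Note that $r\ge n/2\ge d$.

Let $\Phi$ be a form of degree $d$ over $k((\pi))$. We call it {\em admissible} if the polynomial $\Phi(0,1,\mathbf{x})-\phi(\mathbf{x})$ has coefficients in $\pi k[[\pi]]$. In this case, the pullback of $\Phi(0,1,\mathbf{x})$ lies in $R$ and defines a scheme
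$$\cU\subset \Spec R$$
over $k[[\pi]]$. Its special fiber is $U$, and its generic fiber is an open subset of the hyperplane section
$$W=\{\Phi=0\}\cap H.$$
Recall the field $\kappa$ and the points $\overline{P}_i\in U(\kappa)$ from Section~\ref{subsect:points}.

\begin{prop} \label{prop:curve}
There is an admissible form $\Phi$, with coefficients algebraically independent over $\bQ$, such that $X=\{\Phi=0\}$ has the following property. There exists a stable map $f\in M^{\circ}(\kappa((\pi)))$ meeting $W$ transversally in $e$ points
$$P_1,\ldots,P_e\in \cU(\kappa[[\pi]])$$
whose reductions are $\overline{P}_1,\ldots,\overline{P}_e$.
\end{prop}

\begin{proof}
Fix $t=(\tau_{i1},\ldots,\tau_{is})$ and consider the $r$ equations
$$\phi=0, \quad \xi_j=0 \quad (j\neq j_0)$$
in $z_1,\ldots,z_r$. Modulo $\pi$, the point $\overline{P}_i$ is a solution, and the Jacobian there is invertible because $z_{j_0}\neq 0$. It lifts to a solution $P_i^0$ over $\kappa[[\pi]]$, at which these $r$ functions have independent differentials.

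Put $A_d=\phi$ and $A_1=\xi_r$. For $A_2,\ldots,A_{d-1}$, take $d-2$ distinct $\xi_j$ with $j\neq j_0,r$; this is possible since $r\ge d$. The resulting form $\Phi_0$ is defined over $k((\pi))$ and is admissible. By Proposition~\ref{prop:lines}, the lines joining $o$ to the $P_i^0$ are $e$ distinct free lines in the smooth locus of $X_0$. Glue them at $o$, using a contracted component with $e$ rational nodes if $e\ge 3$. We obtain a stable map $f_0:C_0\ra X_0$ over $\kappa((\pi))$, without nontrivial automorphisms, that meets $H$ transversally in the $P^0_i$. The bundle $f_0^*T_{X_0}$ is globally generated on each component of the tree $C_0$, so $H^1(C_0,f_0^*T_{X_0})=0$.

Let $\bA$ be the affine space of forms of degree $d$. Let $\cM\ra \bA$ be the scheme parametrizing a form, an automorphism-free stable map of genus zero and degree $e$ to its zero locus that is transverse to $H$, and an ordering of the $e$ points over $H$. By the vanishing of $H^1$, this morphism is smooth at $(\Phi_0,f_0,P^0_1,\ldots,P^0_e)$. We apply the implicit function theorem over the complete field $\kappa((\pi))$. Every $\Phi$ close enough to $\Phi_0$ lifts to a point $(\Phi,f,P_1,\ldots,P_e)$ in any prescribed $\pi$-adic neighborhood of this one. In a sufficiently small neighborhood, $f$ is still unobstructed, and the coordinates $(t,z)$ of $P_i$ are congruent to those of $P_i^0$ modulo $\pi$.

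Every ball in $k((\pi))$ is uncountable. We may therefore choose such a $\Phi$ over $k((\pi))$, admissible and with algebraically independent coefficients.
\end{proof}

\subsection{Counting parameters}

\begin{theo} \label{theo:main}
Let $X\subset \bP^n$ be a very general complex hypersurface of degree $d\ge 4$, with $n\ge 2d$, and let $e\ge 1$. Then $\tM$ is not universally $\CH_0$-trivial, and is not stably birational to a variety of dimension less than $e\lfloor n/3\rfloor$.
\end{theo}

\begin{proof}
Consider the fields
$$\Omega=\bigcup_{j\ge 1}k((\pi^{1/j})) \ \subset \ K=\bigcup_{j\ge 1}\kappa((\pi^{1/j})).$$
The first is algebraically closed and has the cardinality of $\bC$. There is thus an isomorphism $\bC\simeq \Omega$ taking the coefficients of our hypersurface to those of the form $\Phi$ in Proposition~\ref{prop:curve}. We may work over $\Omega$, with $X=\{\Phi=0\}$ and $f\in \tM(K)$.

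We claim that if $[f]\in \CH_0(\tM_K)$ comes from $\CH_0(\tM_{K_1})$, for an intermediate field $\Omega\subset K_1\subset K$, then
\begin{equation} \label{eqn:claim}
\trdeg(K_1/\Omega)\ge es.
\end{equation}
The correspondence $\Gamma$, followed by intersection with the Cartier divisor $W$, gives homomorphisms
$$\CH_0(\tM_L)\ra \CH_1(X_L)\ra \CH_0(W_L),$$
compatible with extensions of the field $L\supset \Omega$. The universal curve is flat over $M^{\circ}$, so $[f]$ goes to $P_1+\cdots+P_e$. Hence there is a zero-cycle $\zeta$ on $W_{K_1}$ with
$$P_1+\cdots+P_e=\zeta_K \quad \text{in } \CH_0(W_K).$$
The cycle $\zeta_K$ and this rational equivalence are defined over $\kappa((\pi^{1/j}))$ for some $j$. Restrict to the generic fiber of $\cU$, and apply the specialization homomorphism over $\kappa[[\pi^{1/j}]]$, which does not require properness \cite[\S 20.3]{Ful}. We find that
$$\overline{P}_1+\cdots+\overline{P}_e=\overline{\zeta} \quad \text{in } \CH_0(U_{\kappa}),$$
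where $\overline{\zeta}$ is supported on the reductions of those points of $\zeta_K$ whose closures meet the special fiber.

Let $\kappa_1$ be the algebraic closure in $\kappa$ of the residue field of $K_1$, for the $\pi$-adic valuation. The coordinates $(t,z)$ of the points of $\zeta_K$ are algebraic over $K_1$, so those of the points of $\overline{\zeta}$ are algebraic over $\kappa_1$. As $\kappa/\kappa_1$ is a regular extension, each closed point in the support of $\overline{\zeta}$ is the base change of a closed point of $U_{\kappa_1}$. Proposition~\ref{prop:sum} now gives $\trdeg(\kappa_1/k)\ge es$. Elements of $K_1$ whose residues are algebraically independent over $k$ are algebraically independent over $\Omega$. This proves (\ref{eqn:claim}).

If $\tM$ were universally $\CH_0$-trivial, we could take $K_1=\Omega$, contradicting (\ref{eqn:claim}). Next, suppose that $\tM$ is stably birational to a variety $Y$, which we may assume smooth and projective. Choose a sequence of blowups with smooth centers $Z\ra \tM\times\bP^a$ such that $Z$ admits a birational morphism to $Y\times \bP^b$. The pushforwards
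$$\CH_0(\tM_L)\leftarrow \CH_0(Z_L)\ra \CH_0(Y_L)$$
are isomorphisms for every $L\supset \Omega$. The point $f$ lifts to $Z(K)$, and its image in $Y(K)$ is defined over a subfield $K_1$ with $\trdeg(K_1/\Omega)\le \dim Y$. Thus $[f]$ comes from $\CH_0(\tM_{K_1})$, and (\ref{eqn:claim}) yields
$$\dim Y\ge es\ge e\lfloor n/3\rfloor.$$
\end{proof}

\begin{rema}
In the range of Theorem~\ref{theo:main}, we have
$$\dim M_e(X)\le e(2n-7)<6e\lfloor n/3\rfloor.$$
Hence $M_e(X)$ and $M_{e'}(X)$ are not stably birational when $e'\ge 6e$. We do not know whether they can be stably birational for any $e\neq e'$.
\end{rema}

\begin{ques}
What happens for very general cubics of large dimension? The degree enters our argument through Proposition~\ref{prop:quartic}, which uses products of two quadrics, and we have no substitute for it when $d=3$.
\end{ques}

\end{document}
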